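\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Smooth}{\mathscr{C}^\infty}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Hol}{\mathscr{O}}
\newcommand{\Ana}{\mathscr{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}(1+n,\CC)}
\newcommand{\Un}{\mathrm{U}(\nu)}
\newcommand{\Ds}{D^{\mathrm{sym}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\formal}[1]{[\![#1]\!]}
\newcommand{\fall}[2]{(#1)_{\downarrow,#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
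\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}

\title{Star Products and Wick Rotations via Rank-One Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmitt and Sch\"otz quantized a family of pseudo-K\"ahler manifolds that contains
the complex projective space and the hyperbolic disc. They gave a closed formula for a
star product, extended it to a Fr\'echet algebra of analytic functions, and showed that
this algebra does not depend on the signature. We give a short, self-contained proof of
these results in every dimension and signature. The product is written down on the
manifold of rank-one idempotent matrices, where the signature does not appear. There,
associativity follows from the binomial series, continuity from Cauchy's estimates, and
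the density of polynomials from a Laurent expansion.
\end{abstract}

\tableofcontents

\section{Introduction}

In \emph{deformation quantization} \cite{BFFLS}, the observables of a quantum system are
modelled by functions on the classical phase space with a new, non-commutative
multiplication. A \emph{formal star product} on a Poisson manifold $M$ is an associative
$\CC\formal{\lambda}$-bilinear product on $\Smooth(M)\formal{\lambda}$ with unit $1$,
given in each order by a bidifferential operator, such that $f\star g=fg+O(\lambda)$ and
$f\star g-g\star f=\ii\lambda\{f,g\}+O(\lambda^2)$. It is \emph{Hermitian} if
$\overline{f\star g}=\bar g\star\bar f$. To pass to a \emph{strict} quantization, one needs
an algebra of functions on which $\lambda$ can be given a numerical value $\hbar$.

For $\CP^n$, phase space reduction leads to an explicit star product \cite{BBEW1}, which
converges on polynomial functions \cite{CGR,BBEW2}. For the hyperbolic disc, completions
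of the polynomial algebra were studied in \cite{BW,KRSW}. Schmitt and Sch\"otz \cite{SS}
treated both spaces as members of the family
\[
 M=M^{(s)}=\Big\{[z]\in\CP^n \;\Big|\; \sum\nolimits_{k<s}|z^k|^2>\sum\nolimits_{k\ge s}|z^k|^2\Big\},
 \qquad s\in\{1,\dots,1+n\}.
\]
Each $M$ has a pseudo-K\"ahler metric, with inverse $H$ and symmetrized Levi-Civita
derivative $\Ds$. It also carries an algebra $\Pol(M)$ of polynomials and a Fr\'echet
algebra $\Ana(M)$ of functions that extend holomorphically to a complexification of $M$.
The definitions are recalled below. Put
$\Omega=\CC\setminus\{0,1,\frac12,\frac13,\dots\}$.
We give new proofs of the four main theorems of \cite{SS}, in the following form. The
first one is due to L\"offler \cite{Loe} for $\CP^n$ and the disc.

\begin{maintheorem}\label{main:formal}
The series
\begin{equation}\label{eq:star}
 f\star g=\sum_{r=0}^\infty\frac{1}{r!}\,
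 \frac{\lambda^r}{(1-\lambda)(1-2\lambda)\cdots(1-(r-1)\lambda)}\,
 \big\langle(\Ds)^rf\otimes(\Ds)^rg,\,H^r\big\rangle
\end{equation}
is a Hermitian, $\mathrm U(s,1+n-s)$-invariant formal star product on $M$. It has only
finitely many non-zero terms if $f$ or $g$ lies in $\Pol(M)$.
\end{maintheorem}

\begin{maintheorem}\label{main:strict}
For $\hbar\in\Omega$, setting $\lambda=\hbar$ in \eqref{eq:star} gives an associative
product $\star_\hbar$ on $\Pol(M)$. It is continuous in the topology of $\Ana(M)$ and has
a unique continuous extension to $\Ana(M)$. This extension is associative and unital, is
given by the same series, and depends holomorphically on $\hbar$. For real $\hbar$, complex
conjugation makes $(\Ana(M),\star_\hbar)$ a Fr\'echet $^*$-algebra.
\end{maintheorem}

\begin{maintheorem}\label{main:classical}
For any two signatures $s,s'$ there is an isomorphism of unital Fr\'echet algebras
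$\Phi\colon\Ana(M^{(s)})\to\Ana(M^{(s')})$ for the pointwise products. It maps
$\Pol(M^{(s)})$ onto $\Pol(M^{(s')})$ and preserves Poisson brackets.
\end{maintheorem}

\begin{maintheorem}\label{main:quantum}
For every $\hbar\in\Omega$, the same map $\Phi$ is an isomorphism of unital Fr\'echet
algebras for the products $\star_\hbar$.
\end{maintheorem}

The proof in \cite{SS} constructs an equivalence transformation of the flat Wick product,
reduces both the product and the connection, and arrives at \eqref{eq:star} through a
summation identity for factorials. It then estimates structure constants and uses the
extension theorem for submanifolds of Stein manifolds. A second route, for general
semisimple coadjoint orbits, rests on the Shapovalov pairing and again on extension
theorems \cite{Sch}. We need none of these tools. We take \eqref{eq:star} as the
definition and rewrite it on the manifold $X$ of rank-one idempotent matrices $p$. Its
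terms then become Taylor coefficients along two affine spaces through $p$. These spaces lie
entirely in $X$, so Cauchy's estimates apply with any radius and give convergence.
Associativity is the identity
\begin{equation}\label{eq:intro}
 \big(1+\tr(Ap)\big)^{1/\lambda}\star\big(1+\tr(Bp)\big)^{1/\lambda}
 =\big(1+\tr((A+B+BA)p)\big)^{1/\lambda}
\end{equation}
of power series in two matrices $A,B$, which is an instance of the binomial series.

Several ingredients come from earlier work. For $\CP^n$ and $1/\lambda\in\NN$,
Balachandran, Dolan, Lee, Martin and O'Connor \cite[Sec.~6]{BDLMO} derived a truncated form of
\eqref{eq:star} from matrix multiplication, using rank-one projectors and a binomial
expansion. Identity \eqref{eq:intro} is their computation read backwards, with an
indeterminate exponent. Products of powers of the functions $\tr(Ap)$ also appear in
\cite{BBEW2}. The strategy of quantizing the complexification and restricting afterwards
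is that of \cite{Sch}. For $n=1$, Heins, Moucha, Roth and Sugawa \cite{HMRS} expressed the
product through Taylor coefficients of entire functions, the Peschl--Minda derivatives,
and our convergence proof carries their point of view to all $n$. The density of
polynomials is also contained in the more precise Schauder basis theorems of \cite{KRSW}
and, for $n=1$, \cite{HMR}. What is offered here is a direct proof of all four theorems
that uses no result of these papers.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:geometry} describes $M$ and
$X$, and Section~\ref{sec:algebra} their function algebras. Main
Theorems~\ref{main:formal} and~\ref{main:strict} are proved in Section~\ref{sec:star},
where we also check that \eqref{eq:star} is the product obtained by phase space reduction.
The other two theorems follow in Section~\ref{sec:wick}.

\section{Notation and Conventions}\label{sec:notation}

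Fix $n\ge1$ and $s\in\{1,\dots,1+n\}$. Let $\Mat$ be the space of complex matrices with
rows and columns indexed by $0,\dots,n$. Put $\nu=\diag(\nu_0,\dots,\nu_n)$, where
$\nu_k=1$ for $k<s$ and $\nu_k=-1$ otherwise, and write $\Un=\mathrm U(s,1+n-s)$ for the
group of all $U$ with $U^*\nu U=\nu$.

With $\mu=1/\lambda$ and $\fall{\mu}{r}=\mu(\mu-1)\cdots(\mu-r+1)$, the scalar coefficient
in \eqref{eq:star} is
\[
 c_r(\lambda)=\frac{1}{r!\,\fall{\mu}{r}} .
\]
This rational function is holomorphic on $\Omega$ and vanishes to order $r$ at
$\lambda=0$. We have $c_0=1$ and $c_1=\lambda$.

In a chart, we regard symmetric covariant tensor fields as polynomials in the
differentials $\dd x^k$ with smooth coefficients. The symmetrized covariant derivative
$\Ds=\sum_i\dd x^i\vee\nabla_i$ is the derivation of this algebra with $\Ds f=\dd f$ and
$\Ds\dd x^k=-\sum_{i,j}\Gamma^k_{ij}\,\dd x^i\dd x^j$.

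The holomorphic functions on a complex manifold $X$ form a Fr\'echet space $\Hol(X)$ with
the seminorms $\|F\|_K=\max_K|F|$, for $K\subseteq X$ compact. As in \cite{SS}, a
Fr\'echet algebra is a Fr\'echet space with a continuous associative product.

\section{Geometric Background}\label{sec:geometry}

\subsection*{The Real Manifolds}

Let $\J(z)=z^*\nu z$, so that $M=\{[z]\in\CP^n\mid\J(z)>0\}$. By Sylvester's law of
inertia, every $z$ with $\J(z)=1$ is the first column of a matrix in $\Un$. Hence $\Un$
acts transitively on $M$. Around $o=[1:0:\dots:0]$ we use the coordinates $w^k=z^k/z^0$,
$1\le k\le n$, and write $\partial_k=\partial/\partial w^k$ and
$\bar\partial_k=\partial/\partial\bar w^k$.

The form $\ii\partial\bar\partial\log\J$ descends to $M$ and defines a $\Un$-invariant
pseudo-K\"ahler metric. In our chart it has the matrix $\partial_k\bar\partial_l\varphi$, where
$\varphi=\log(1+\sum_{k=1}^n\nu_k|w^k|^2)$. Let
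$H=\sum H^{\bar lk}\,\bar\partial_l\otimes\partial_k$ be its inverse, so that
$H^{\bar lk}(o)=\nu_k\delta_{kl}$. These are the reduced metric and the tensor
$H_{\mathrm{red}}$ of \cite{SS}. The pairing in \eqref{eq:star} is the contraction
\[
 C_r(f,g)=\sum H^{\bar l_1k_1}\cdots H^{\bar l_rk_r}\,
 \big((\Ds)^rf\big)_{\bar l_1\dots\bar l_r}\,\big((\Ds)^rg\big)_{k_1\dots k_r},
\]
and the Poisson bracket of $M$ is $\{f,g\}=\frac1\ii\big(C_1(f,g)-C_1(g,f)\big)$. The $C_r$
are $\Un$-invariant bidifferential operators. Since $\Ds$ is real and $H$ is Hermitian,
\begin{equation}\label{eq:herm}
 \overline{C_r(f,g)}=C_r(\bar g,\bar f).
\end{equation}

\begin{lemma}\label{lem:origin}
For $f,g\in\Smooth(M)$,
\[
 C_r(f,g)(o)=\sum_{k_1,\dots,k_r=1}^n\nu_{k_1}\cdots\nu_{k_r}\,
 (\bar\partial_{k_1}\cdots\bar\partial_{k_r}f)(o)\,(\partial_{k_1}\cdots\partial_{k_r}g)(o).
\]
\end{lemma}

\begin{proof}
In the algebra of symmetric tensor fields on the chart, let $I$ be the ideal generated by
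all $\bar w^k$ and $\dd\bar w^k$. As for every pseudo-K\"ahler metric, the only Christoffel
symbols are $\Gamma^k_{ij}=\sum_lH^{\bar lk}\bar\partial_l\partial_i\partial_j\varphi$ and
their conjugates. From
$\partial_i\partial_j\varphi=-\nu_i\nu_j\bar w^i\bar w^j\mathrm e^{-2\varphi}$ we get
$\Gamma^k_{ij}\in I$.

Let $\partial=\sum_k\dd w^k\,\partial_k$ act on the coefficients only. Then
$\partial I\subseteq I$. The derivation $\Ds-\partial$ takes values in $I$, because it
does so on functions, on $\dd w^k$ and on $\dd\bar w^k$. By induction,
$(\Ds)^rg-\partial^rg\in I$. At $o$, an element of $I$ has no component of type $(r,0)$, so
$((\Ds)^rg)_{k_1\dots k_r}=\partial_{k_1}\cdots\partial_{k_r}g$ there. Complex conjugation
gives the corresponding formula for $f$.
\end{proof}

\subsection*{The Complexification}

Consider the complex manifold
\[
 X=\{p\in\Mat\mid p^2=p,\ \tr p=1\}.
\]
It is a single conjugacy class of $\GL$, hence connected. Its points are the products
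$p=xy$ of a column $x$ and a row $y$ with $yx=1$. In particular,
\begin{equation}\label{eq:rankone}
 pAp=\tr(Ap)\,p\qquad\text{for all }A\in\Mat .
\end{equation}
A chart around $p_0=\diag(1,0,\dots,0)$ is
\[
 p(u,v)=\frac{1}{1+vu}\begin{pmatrix}1&v\\u&uv\end{pmatrix},
\]
with a column $u$ and a row $v$ of length $n$. We embed $M$ by
\[
 j=j^{(s)}\colon M\to X,\qquad j([z])=\frac{zz^*\nu}{\J(z)} .
\]
Then $j([Uz])=Uj([z])U^{-1}$ for $U\in\Un$. In the two charts, $j$ is given by $u^k=w^k$
and $v_k=\nu_k\bar w^k$. So for holomorphic $F$,
\begin{equation}\label{eq:chain}
 \partial_k\,j^*F=j^*\frac{\partial F}{\partial u^k},\qquad
 \bar\partial_k\,j^*F=\nu_k\,j^*\frac{\partial F}{\partial v_k}.
\end{equation}

The complexification used in \cite{SS} is
$\{([\xi],[\eta])\in\CP^n\times\CP^n\mid\eta^T\nu\xi\ne0\}$, with $M$ embedded by
$[z]\mapsto([z],[\bar z])$. An idempotent is determined by its image and its kernel, so
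\begin{equation}\label{eq:identify}
 ([\xi],[\eta])\mapsto\frac{\xi\eta^T\nu}{\eta^T\nu\xi}
\end{equation}
maps this manifold biholomorphically onto $X$. It turns the embedding into $j$.

\section{Algebraic Point of View}\label{sec:algebra}

\begin{definition}
Let $\Pol(X)\subseteq\Hol(X)$ be the algebra generated by the matrix entries $p_{kl}$. Put
$\Pol(M)=j^*\Pol(X)$ and $\Ana(M)=j^*\Hol(X)$.
\end{definition}

Thus $\Pol(M)$ is generated by the functions $z^k\bar z^l/\J$, and both algebras are those
of \cite{SS}. If $j^*F=0$, then all derivatives of $F$ vanish at $p_0$ by
\eqref{eq:chain}, so $F=0$. Hence $j^*\colon\Hol(X)\to\Ana(M)$ is bijective, and $\Ana(M)$
is given the topology that makes it a homeomorphism. Complex conjugation is a continuous
map of $\Ana(M)$ to itself, since it corresponds to replacing $F$ by
$p\mapsto\overline{F(\nu p^*\nu)}$.

Two approximation statements will let us deduce everything from the polynomial case.

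\begin{lemma}\label{lem:jets}
A multidifferential operator on $M$ that vanishes whenever all its arguments lie in
$\Pol(M)$ is zero.
\end{lemma}

\begin{proof}
Up to higher order terms at $o$, the polynomials $j^*p_{k0}$ and $\nu_kj^*p_{0k}$ are $w^k$
and $\bar w^k$. So every finite Taylor expansion at $o$ is that of an element of $\Pol(M)$.
The same holds at every point, because $\Pol(M)$ is $\Un$-invariant. The value of the
operator at a point depends only on such expansions.
\end{proof}

\begin{proposition}\label{prop:dense}
$\Pol(X)$ is dense in $\Hol(X)$.
\end{proposition}

\begin{proof}
Let $F\in\Hol(X)$. For invertible diagonal matrices $\tau=\diag(\tau_0,\dots,\tau_n)$, take
the Laurent expansion
\[
 F(\tau p\tau^{-1})=\sum_{\gamma\in\ZZ^{1+n}}F_\gamma(p)\,\tau^\gamma .
\]
The coefficients are holomorphic and satisfy
$F_\gamma(\tau p\tau^{-1})=\tau^\gamma F_\gamma(p)$. Cauchy's estimates on the tori
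$|\tau_k|\in\{\frac12,2\}$ give $\|F_\gamma\|_K=O(2^{-\sum_k|\gamma_k|})$ for each compact
$K$. So $F=\sum_\gamma F_\gamma$ in $\Hol(X)$, and it suffices to approximate one
$F_\gamma$. Scalar $\tau$ act trivially, so we may assume $\sum_k\gamma_k=0$.

For $t$ in the affine hyperplane $\{t\in\CC^{1+n}\mid\sum_kt_k=1\}$, define a column $x(t)$
and a row $y(t)$ by
\[
 \big(x_k(t),y_k(t)\big)=\begin{cases}(1,t_k)&\text{if }\gamma_k\ge0,\\
 (t_k,1)&\text{if }\gamma_k<0.\end{cases}
\]
Then $y(t)x(t)=1$, so $\psi(t)=F_\gamma(x(t)y(t))$ is an entire function on this
hyperplane. Suppose that all diagonal entries $t_k=x_ky_k$ of $p=xy\in X$ are non-zero. Put
$\tau_k=x_k$ if $\gamma_k\ge0$ and $\tau_k=1/y_k$ otherwise. Then $x=\tau x(t)$ and
$y=y(t)\tau^{-1}$, and therefore
\[
 F_\gamma(p)=\prod_{\gamma_k>0}x_k^{\gamma_k}\prod_{\gamma_l<0}y_l^{-\gamma_l}
 \cdot\psi(p_{00},\dots,p_{nn}).
\]
Such $p$ are dense in $X$, so this formula holds everywhere. The prefactor contains equally
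many $x$'s and $y$'s, so it is a monomial in the entries $p_{kl}=x_ky_l$. Now approximate
$\psi$ by its Taylor polynomials.
\end{proof}

\section{Poisson Brackets and Star Products}\label{sec:star}

\subsection{Explicit Formulae}

For $p\in X$ we always write $q=1-p$. Since $pq=qp=0$, the matrices $p+pSq$ and $p+qTp$
belong to $X$ for \emph{all} $S,T\in\Mat$.

\begin{definition}
Let $\Box=\sum_{k,l=0}^n\partial^2/\partial S_{kl}\,\partial T_{lk}$. For $F,G\in\Hol(X)$
and $r\in\NN_0$ define
\begin{equation}\label{eq:Chat}
 \hat C_r(F,G)(p)=\Box^r\big[F(p+pSq)\,G(p+qTp)\big]_{S=T=0}.
\end{equation}
\end{definition}

The bracket is holomorphic in $(p,S,T)$, so $\hat C_r(F,G)\in\Hol(X)$. If $F$ and $G$ are
polynomials, then so is $\hat C_r(F,G)$. If one of them is a polynomial of degree less than
$r$, then $\hat C_r(F,G)=0$. The operator $\Box$ is dual to the pairing $\tr(ST)$, which is
unchanged by simultaneous conjugation. Hence $\hat C_r$ is invariant under conjugation by
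$\GL$.

\begin{lemma}\label{lem:restrict}
For all $F,G\in\Hol(X)$ we have $C_r(j^*F,j^*G)=j^*\hat C_r(F,G)$.
\end{lemma}

\begin{proof}
Both sides are $\Un$-invariant operations, so it suffices to compare them at $o$. At
$p=p_0=j(o)$ we have $p+pSq=p(0,v)$ with $v_k=S_{0k}$, and $p+qTp=p(u,0)$ with
$u^k=T_{k0}$. Therefore
\[
 \hat C_r(F,G)(p_0)=\Big(\sum_{k=1}^n\frac{\partial^2}{\partial v_k\,\partial u^k}\Big)^r
 \big[F(p(0,v))\,G(p(u,0))\big]_{u=v=0}.
\]
By \eqref{eq:chain} and Lemma~\ref{lem:origin}, this equals $C_r(j^*F,j^*G)(o)$.
\end{proof}

\subsection{The Polynomial Case}

The finite sum $F\star G=\sum_rc_r(\lambda)\hat C_r(F,G)$ defines a $\CC(\lambda)$-bilinear
product on $\CC(\lambda)\otimes\Pol(X)$. We extend it coefficientwise to formal power series
in the entries of auxiliary matrices. For one such matrix $A$, put
\[
 E_A=\big(1+\tr(Ap)\big)^\mu=\sum_{k=0}^\infty\binom{\mu}{k}\tr(Ap)^k .
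\]

\begin{proposition}\label{prop:key}
$E_A\star E_B=E_{A+B+BA}$.
\end{proposition}

\begin{proof}
Let $a=\tr(Ap)$ and $b=\tr(Bp)$. The substitutions in \eqref{eq:Chat} replace $a$ by
$a+\tr(qApS)$ and $b$ by $b+\tr(pBqT)$. Applied to the product of these two affine
functions, $\Box$ gives
\[
 c=\tr(qAp\,pBq)=\tr(BAp)-ab,
\]
where we used \eqref{eq:rankone}. By the chain rule,
$\hat C_r(E_A,E_B)=\fall{\mu}{r}^2\,(1+a)^{\mu-r}(1+b)^{\mu-r}c^r$. Since
$c_r(\lambda)\fall{\mu}{r}^2=\binom{\mu}{r}$, the binomial series yields
\[
 E_A\star E_B=\sum_{r=0}^\infty\binom{\mu}{r}\big((1+a)(1+b)\big)^{\mu-r}c^r
 =\big((1+a)(1+b)+c\big)^\mu=\big(1+a+b+\tr(BAp)\big)^\mu .
\]
All these series are well defined because $a$, $b$ and $c$ have no constant term in $A,B$.
\end{proof}

\begin{corollary}\label{cor:assoc}
The product $\star$ on $\CC(\lambda)\otimes\Pol(X)$ is associative.
\end{corollary}

\begin{proof}
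The operation $A\circ B=A+B+BA$ is associative, because $1+A\circ B=(1+B)(1+A)$. It has no
constant term, so it can be substituted into Proposition~\ref{prop:key}. This gives
$(E_{A_1}\star E_{A_2})\star E_{A_3}=E_{A_1}\star(E_{A_2}\star E_{A_3})$. The coefficient
of $\prod A_{kl}^{\alpha_{kl}}$ in $E_A$ is
$\frac{1}{\alpha!}\fall{\mu}{|\alpha|}\prod p_{lk}^{\alpha_{kl}}$, and
$\fall{\mu}{|\alpha|}\neq0$ in $\CC(\lambda)$. Comparing coefficients therefore gives
associativity for any three monomials.
\end{proof}

For three fixed polynomials, associativity is an identity between finite sums with
coefficients $c_r(\lambda)c_{r'}(\lambda)$. So it remains true after expansion at
$\lambda=0$, and after evaluation at any $\hbar\in\Omega$.

\subsection{The Smooth Case}

\begin{proof}[Proof of Main Theorem~\ref{main:formal}]
Since $c_r(\lambda)=O(\lambda^r)$, each order of \eqref{eq:star} is a bidifferential
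operator. So each order of $(f\star g)\star h-f\star(g\star h)$ is a tridifferential
operator. It vanishes on $\Pol(M)$ by Lemma~\ref{lem:restrict} and
Corollary~\ref{cor:assoc}, hence identically by Lemma~\ref{lem:jets}.

The product begins with $fg+\lambda C_1(f,g)$, and $1$ is a unit because $\Ds1=0$. It is
invariant because the $C_r$ are, and Hermitian by \eqref{eq:herm}. Finally, if $g=j^*G$ with
a polynomial $G$ of degree less than $r$, then $C_r(\,\cdot\,,g)$ and $C_r(g,\,\cdot\,)$
vanish on $\Pol(M)$, and thus on $\Smooth(M)$.
\end{proof}

The rest of this subsection is not needed for the main theorems. It identifies
\eqref{eq:star} with the product that is defined by reduction in \cite{BBEW1,SS}. That
construction starts from the Wick product on $\CC^{1+n}_+=\{\J>0\}$,
\[
 f\star_{\mathrm W}g=\sum_{r=0}^\infty\frac{\lambda^r}{r!}\sum_{k_1,\dots,k_r=0}^n
 \nu_{k_1}\cdots\nu_{k_r}\,
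 \frac{\partial^rf}{\partial\bar z^{k_1}\cdots\partial\bar z^{k_r}}\,
 \frac{\partial^rg}{\partial z^{k_1}\cdots\partial z^{k_r}} .
\]
Regard functions on $M$ as scale-invariant functions on $\CC^{1+n}_+$. One applies an
equivalence transformation that fixes $\J$ and all these functions, and then restricts to
$\J=1$. The reduced product is defined so that the composite map $R$ is multiplicative on
$\mathrm U(1)$-invariant functions. These properties already determine it.

\begin{proposition}\label{prop:reduction}
Let $\star'$ be a formal star product on $M$, and let
\[
 R\colon\big(\Smooth(\CC^{1+n}_+)^{\mathrm U(1)}\formal{\lambda},\star_{\mathrm W}\big)
 \to\big(\Smooth(M)\formal{\lambda},\star'\big)
\]
be a homomorphism of $\CC\formal{\lambda}$-algebras with $R(\J)=1$ and $R(f)=f$ for all
$f\in\Smooth(M)$. Then $\star'$ is the product \eqref{eq:star}.
\end{proposition}

\begin{proof}
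Euler's identity gives $\J\star_{\mathrm W}(\J^kf)=\J^{k+1}f+k\lambda\J^kf$ for
$f\in\Smooth(M)$. Applying $R$, we get $R(\J^{k+1}f)=(1-k\lambda)R(\J^kf)$, and so
$R(\J^kf)=\lambda^k\fall{\mu}{k}f$. Now invert $\lambda$ and consider the power series
$e_A=\exp(\mu z^*\nu Az)$ in $A$. As $z^*\nu Az=\J\cdot j^*\tr(Ap)$, we have
$R(e_A)=j^*E_A$. The definition of $\star_{\mathrm W}$ gives
$e_A\star_{\mathrm W}e_B=e_Ae_B\exp(\mu z^*\nu BAz)=e_{A\circ B}$. Hence
$j^*E_A\star'j^*E_B=j^*E_{A\circ B}$. By Proposition~\ref{prop:key} and comparison of
coefficients, $\star'$ and $\star$ agree on $\Pol(M)$. Lemma~\ref{lem:jets} finishes the proof.
\end{proof}

\subsection{The Analytic Case}

\begin{proposition}\label{prop:estimate}
For compact sets $K\subseteq X$ and $L\subseteq\Omega$ there is a compact set
$K'\subseteq X$ such that
\[
 |c_r(\hbar)|\,\|\hat C_r(F,G)\|_K\le2^{-r}\,\|F\|_{K'}\|G\|_{K'}
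\]
for all $r\in\NN_0$, $\hbar\in L$ and $F,G\in\Hol(X)$.
\end{proposition}

\begin{proof}
The functions $|1/\hbar-k|/(k+1)$, $k\in\NN_0$, have no zeros on $L$ and tend uniformly to
$1$ as $k\to\infty$. So they have a common lower bound $\delta>0$, and
$|c_r(\hbar)|\le\delta^{-r}/(r!)^2$ on $L$.

For $\rho>0$, let $K'$ consist of all $p+pSq$ and $p+qSp$ with $p\in K$ and
$\max|S_{kl}|\le\rho$. This is a compact subset of $X$. Expanding $\Box^r$ writes
\eqref{eq:Chat} as a sum of $(1+n)^{2r}$ terms. Each is an $r$-th partial derivative of
$S\mapsto F(p+pSq)$ at $0$ times one of $T\mapsto G(p+qTp)$ at $0$. Cauchy's estimates bound
these factors by $r!\rho^{-r}\|F\|_{K'}$ and $r!\rho^{-r}\|G\|_{K'}$. The claim follows on
choosing $\rho^2=2(1+n)^2/\delta$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:strict}]
By Proposition~\ref{prop:estimate}, the series
\begin{equation}\label{eq:strict}
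 F\star_\hbar G=\sum_{r=0}^\infty c_r(\hbar)\,\hat C_r(F,G)
\end{equation}
converges absolutely in $\Hol(X)$, locally uniformly in $\hbar\in\Omega$, and
$\|F\star_\hbar G\|_K\le2\|F\|_{K'}\|G\|_{K'}$. So $\star_\hbar$ is a continuous product
with unit $1$ that depends holomorphically on $\hbar$. It preserves $\Pol(X)$ and is
associative there by Corollary~\ref{cor:assoc}. By Proposition~\ref{prop:dense}, it is
associative on $\Hol(X)$ and is the only continuous extension of its restriction to
$\Pol(X)$. By Lemma~\ref{lem:restrict}, the homeomorphism $j^*$ carries \eqref{eq:strict} to
the series \eqref{eq:star} with $\lambda=\hbar$. For real $\hbar$ the numbers $c_r(\hbar)$
are real, so complex conjugation is a continuous $^*$-involution by \eqref{eq:herm}.
\end{proof}

\section{Wick Rotation}\label{sec:wick}

The signature enters the construction only through the embedding $j^{(s)}$. It does not
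occur in $X$, in $\Pol(X)$, or in the operators $\hat C_r$.

\begin{proof}[Proof of Main Theorems~\ref{main:classical} and~\ref{main:quantum}]
For each $s$, the pullback $(j^{(s)})^*\colon\Hol(X)\to\Ana(M^{(s)})$ is a unital linear
homeomorphism that maps $\Pol(X)$ onto $\Pol(M^{(s)})$. By Lemma~\ref{lem:restrict} it
carries $\hat C_r$ to $C_r$. Therefore
\[
 \Phi=(j^{(s')})^*\circ\big((j^{(s)})^*\big)^{-1}
\]
is a unital linear homeomorphism that preserves polynomials and intertwines the operators
$C_r$ of the two signatures. The case $r=0$ gives the pointwise product, the case $r=1$
gives the Poisson bracket, and summing over $r$ gives $\star_\hbar$.
\end{proof}

The particular Wick rotation of \cite{SS}, from signature $s$ to $1+n$, is the pullback by
$([\xi],[\eta])\mapsto([W\xi],[W\eta])$. Here $W$ is diagonal with $W_{kk}=1$ for $k<s$ and
$W_{kk}=\ii$ otherwise. Since $W\nu=W^{-1}$, the identifications \eqref{eq:identify} turn
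this map into $p\mapsto WpW^{-1}$. The operators $\hat C_r$ are invariant under conjugation,
so that Wick rotation has all the properties stated for $\Phi$ as well.

\end{document}
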